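\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KB}{\mathcal{S}_{2,\infty}}
\newcommand{\RR}{\R P^3\sharp\R P^3}
\newcommand{\tw}{\mathbin{\hat{\times}}}

\begin{document}

\title[A short computation of the KBSM of $\RR$]{A short computation of the
Kauffman bracket skein module of the connected sum of two projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mroczkowski's presentation of the Kauffman bracket
skein module of $\RR$ over $\Z[A,A^{-1}]$. The manifold is treated as a Dehn
filling of the twisted $I$-bundle over the Klein bottle. Ordinary diagrams on
this surface reduce all handle slides to two cases, an annulus and a M\"obius
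band. The relations are then obtained in closed form from one picture with two
crossings.
\end{abstract}
\maketitle

\section{Introduction}

Skein modules were defined by J.~Przytycki~\cite{P1} and V.~Turaev~\cite{T} to
carry polynomial invariants of links over to arbitrary 3-manifolds. In this
paper we give a new proof of M.~Mroczkowski's theorem \cite[Theorem~1]{M1},
which describes the Kauffman bracket skein module (KBSM) of $\RR$ by generators
and relations (Theorem~\ref{main}). His conclusions that this module has torsion
and is not a direct sum of cyclic modules follow in a few lines
(Corollary~\ref{torsion}).

We begin with the definition. Put $R=\Z[A,A^{-1}]$ and $\delta=-A^2-A^{-2}$. A
framed link in an oriented 3-manifold $M$ is a union of disjoint embedded
annuli; the empty link is allowed and is written $1$. The module $\KB(M)$
consists of the $R$-linear combinations of isotopy classes of framed links,
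subject to
\[
(K1):\ L_+=AL_0+A^{-1}L_\infty,\qquad\qquad (K2):\ L\sqcup\bigcirc=\delta L .
\]
Here $L_0$ and $L_\infty$ are the positive and negative smoothings of a crossing
of $L_+$, and $\bigcirc$ is the trivial framed knot. As a consequence, a
positive full twist multiplies a link by $-A^3$ (the \emph{framing relation}).

Hoste and Przytycki computed the KBSM of lens spaces and of $S^1\times S^2$ by
sliding links over a 2-handle \cite{HP1,HP2}. For $\RR$, the only earlier proof
known to us is the one in \cite{M1}. It introduces diagrams with arrows on
$\R P^2$, which have eight Reidemeister moves, and imports a refined bracket
from \cite{MD}. It then examines four types of one of the moves, treats two
summands of the module separately, and solves the resulting relations by
induction. Arrow diagrams are applied to prism manifolds in \cite{M2}.

We return to handle slides, and start from the twisted $I$-bundle over the Klein
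bottle. The point of this choice is that any family of disjoint curves on the
Klein bottle misses a curve that cuts the surface into an annulus or into two
M\"obius bands. Thus there is no invariant to construct and no move to check.
From skein theory we quote only two general facts, Propositions~\ref{bundle}
and~\ref{slide}.

Several ingredients are not new. Slides are encoded by tangles with two ends, as
in \cite{HP1,BL,BLP}. The polynomials $P_m$ come from \cite{MD}, and their closed
form, which we reprove, is in \cite{M1}. Relation \eqref{rec} is the simplest
case of the product-to-sum formula of Frohman and Gelca \cite{FG}. Relations
shaped like our $\rho_n$, also reached by a triangular change of generators,
occur in the work of Bakshi, L\^e and Przytycki on the connected sum of two
solid tori \cite{BLP}.

In Section~2 we describe $\RR$ as a Dehn filling. In Sections~3 and~4 we evaluate
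the two sides of one sequence of handle slides. In Section~5 we account for all
other slides and deduce the theorem.

\section{Diagrams of links in $K\tw I$ and handle slides}

Kauffman's state sum gives a basis for the KBSM of any $I$-bundle.

\begin{proposition}[{\cite[Theorem 3.1]{P2}}]\label{bundle}
Suppose that an oriented 3-manifold is an $I$-bundle over a surface $F$,
orientable or not. Then its KBSM is free. A basis consists of the isotopy classes
of families of disjoint noncontractible simple closed curves in $F$, including
the empty family, each with an arbitrary fixed framing.
\end{proposition}

Regard $S^1$ as the unit circle in $\mathbb C$, and fix an orientation of
\[
N=[0,1]\times S^1\times[-1,1]\,\big/\,(1,z,h)\sim(0,\bar z,-h).
\]
This is the twisted $I$-bundle $K\tw I$ over the Klein bottle $K=\{h=0\}$. Its
boundary is a torus $T$. Every noncontractible simple closed curve in $K$ is
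isotopic to exactly one of the following \cite{L}:
\[
t=\{\tfrac12\}\times S^1,\quad a=[0,1]\times\{1\},\quad
b=[0,1]\times\{-1\},\quad c=[0,1]\times\{i,-i\}.
\]
Cutting $K$ along $t$ gives an annulus. Cutting it along $c$ gives two M\"obius
bands, with cores $a$ and $b$.

A diagram on $K$ represents a link in $N$ with ribbons parallel to $K$. Along a
one-sided component the ribbon is a M\"obius band. When the number of such
components is even, we turn all ribbons into annuli by inserting half twists
whose signs add up to zero. By the framing relation, the resulting element of
$\KB(N)$ does not depend on the choices. With this convention $(K1)$ applies at
every crossing: if necessary, insert two opposite half twists, one on each side
of the crossing, so that both smoothings consist of annuli. Accordingly, we give
$t$ and $c$ no half twists, $a$ a positive one and $b$ a negative one. Curves and
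arcs on $T$ are framed by ribbons in $T$.

The curves
\[
\lambda=\{\tfrac12\}\times S^1\times\{1\},\qquad
\mu=[0,1]\times\{(i,1),(-i,-1)\}
\]
on $T$ project homeomorphically onto $t$ and $c$, and they meet once. Let $M$ be
obtained from $N$ by gluing in a solid torus $V$ with meridian $\mu$.

\begin{lemma}\label{filling}
\textup{(1)} Let $W$ be the part of $N$ over a M\"obius band $F\subset K$.
Attaching a 2-handle to $W$ along the core of the annulus $W\cap T$ gives
$\R P^2\tw I$. The inclusion of $W$ is isotopic to the one induced by
$F\subset\R P^2$.

\textup{(2)} $M$ is homeomorphic to $\RR$.
\end{lemma}

\begin{proof}
(1) The torus $\partial W$ is the union of $W\cap T$ and the annulus over
$\partial F$. Hence the attaching curve is isotopic in $\partial W$ to
$\partial F$. A 2-handle attached along $\partial F$ extends the $I$-bundle over
$F\cup D^2=\R P^2$.

(2) The annulus over $c$ is bounded by two meridians of $V$. Together with two
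meridian disks it forms a sphere in $M$. By (1), each side of this sphere is
$\R P^2\tw I$, which is $\R P^3$ minus an open ball.
\end{proof}

Let $B=[\frac14,\frac34]\times S^1\times\{1\}$, an annulus in $T$ with core
$\lambda$. Divide $\mu$ into the arc $\mu'=\mu\cap B$ and the complementary arc
$\mu''$. A \emph{tangle} $\xi$ is the disjoint union of a framed link in $N$ and
a framed arc joining the ends of $\mu'$. We require that $\xi$ meet $T$ only at
these ends, and that $\xi\cup\mu'$, hence also $\xi\cup\mu''$, be a framed link.
Put
\[
w(\xi)=(\xi\cup\mu'')-(\xi\cup\mu')\in\KB(N).
\]
The map $w$ respects $(K1)$ and $(K2)$. Its value does not change if the ends of
$\xi$, $\mu'$ and $\mu''$ are dragged together along $\mu$.

\begin{proposition}[handle sliding lemma; {\cite[Proposition 2.2]{P2}},
{\cite[Section 2.2]{BLP}}]\label{slide}
The inclusion $N\subset M$ induces an isomorphism $\KB(N)/J\cong\KB(M)$, where
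$J$ is spanned by the elements $w(\xi)$ for all tangles $\xi$.
\end{proposition}

This is a statement of general position. Links and skein relations can be moved
off the core of $V$, and each passage of a strand through the core exchanges
$\mu'$ and $\mu''$.

\section{The module $\KB(S^1\times D^2)$}

Consider a thin collar $B\times I$ of $B$ in $N$. It is a solid torus whose core
is parallel to $t$. By Proposition~\ref{bundle} its KBSM is $R[t]$, where $t^n$
denotes $n$ parallel cores. In the collar, ``over'' means nearer to $T$.

Up to isotopy, the embedded arcs in $B$ with the same ends as $\mu'$ are the
spirals $\alpha_m$, $m\in\Z$, obtained from $\alpha_0=\mu'$ by $m$ Dehn twists
along $\lambda$. The spiral $\alpha_m$ crosses $\lambda$ once, and the two
smoothings of this crossing are $\alpha_{m\pm1}$. We choose the direction of the
twist so that
\begin{align}
(\lambda\text{ over }\alpha_m)&=A\alpha_{m+1}+A^{-1}\alpha_{m-1},\label{over}\\
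(\alpha_m\text{ over }\lambda)&=A^{-1}\alpha_{m+1}+A\alpha_{m-1}.\label{under}
\end{align}
Pushing the interior of $\alpha_m$ into the collar makes it a tangle. Write
\[
\gamma_m=\alpha_m\cup\mu'',\qquad P_m=\alpha_m\cup\mu',\qquad\text{so that}\quad
w(\alpha_m)=\gamma_m-P_m .
\]
The knot $P_m$ lies in $B\times I$, so it is a polynomial in $t$.

Define $Q_m\in\Z[t]$ for all $m\in\Z$ by $Q_0=1$, $Q_1=t$ and
$tQ_m=Q_{m+1}+Q_{m-1}$. Then $Q_{-1}=0$ and $Q_{-m-2}=-Q_m$.

\begin{lemma}\label{P}
For every $m\in\Z$ we have $P_m=-A^{m+2}Q_m+A^{m-2}Q_{m-2}$.
\end{lemma}

\begin{proof}
Closing \eqref{under} with $\mu'$ gives $tP_m=A^{-1}P_{m+1}+AP_{m-1}$. The
proposed formula satisfies the same recurrence, so we need only check that
$P_0=\delta$ and $P_1=-A^3t$. The first equality holds because $P_0$ is the
trivial framed knot. Apart from framing, the knots $P_{\pm1}$ are isotopic to the
core. Thus $P_1=(-A^3)^kt$ and $P_{-1}=(-A^3)^lt$ for some integers $k,l$. The
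recurrence at $m=0$ now gives
\[
-A^2-A^{-2}=(-1)^kA^{3k-1}+(-1)^lA^{3l+1}.
\]
Comparing exponents modulo $3$, we find $k=1$.
\end{proof}

\section{The module $\KB(K\tw I)$}

By Proposition~\ref{bundle} and the list of curves in $K$, the module $\KB(N)$ has
the basis
\begin{equation}\label{basis}
t^n\quad(n\ge1),\qquad\qquad a^jb^kc^l\quad(j,k\in\{0,1\},\ l\ge0),
\end{equation}
where products stand for disjoint unions in $K$. Adding $\lambda$ to a link in the
interior of $N$ defines a linear map $L\mapsto\lambda\cdot L$ on $\KB(N)$. Clearly
$\lambda\cdot t^n=t^{n+1}$ for $n\ge0$. Closing \eqref{over} with $\mu''$ gives
\begin{equation}\label{rec}
\lambda\cdot\gamma_m=A\gamma_{m+1}+A^{-1}\gamma_{m-1}.
\end{equation}

\begin{lemma}\label{states}
In $\KB(N)$ we have $\gamma_0=c$, $\gamma_1=A\,ab+A^{-1}t$, and
\[
\lambda\cdot ab=(A^2+A^{-2})(c-2),\qquad \lambda\cdot(c-2)=(A^2+A^{-2})\,ab .
\]
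\end{lemma}

\begin{proof}
Each of $ab$ and $c$ consists of two segments $[0,1]\times\{z,-z\}$, with $z=1$
and $z=i$ respectively. The curve $\lambda$ passes over both segments. The four
states of this diagram are shown in Figure~\ref{four}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1,s/.style={thick,rounded corners=6pt}]
\foreach \x in {0,2.4,4.3,6.2,8.7} \draw[dotted] (\x,0) rectangle +(1.2,1.2);
\draw[s] (0.6,0)--(0.6,1.2);
\draw[s] (0,0.3)--(0.5,0.3); \draw[s] (0.7,0.3)--(1.2,0.3);
\draw[s] (0,0.9)--(0.5,0.9); \draw[s] (0.7,0.9)--(1.2,0.9);
\node[left] at (0,0.9) {$z$}; \node[left] at (0,0.3) {$-z$};
\node at (1.8,0.6) {$=\ A^2$};
\begin{scope}[xshift=2.4cm]
\draw[s] (0,0.9)--(0.6,0.9)--(0.6,0.3)--(1.2,0.3);
\draw[s] (0,0.3)--(0.6,0.3)--(0.6,0);
\draw[s] (0.6,1.2)--(0.6,0.9)--(1.2,0.9);
\end{scope}
\node at (3.95,0.6) {$+$};
\begin{scope}[xshift=4.3cm]
\draw[s] (0,0.9)--(0.6,0.9)--(0.6,0.3)--(0,0.3);
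\draw[s] (0.6,0)--(0.6,0.3)--(1.2,0.3);
\draw[s] (0.6,1.2)--(0.6,0.9)--(1.2,0.9);
\end{scope}
\node at (5.85,0.6) {$+$};
\begin{scope}[xshift=6.2cm]
\draw[s] (1.2,0.9)--(0.6,0.9)--(0.6,0.3)--(1.2,0.3);
\draw[s] (0,0.3)--(0.6,0.3)--(0.6,0);
\draw[s] (0,0.9)--(0.6,0.9)--(0.6,1.2);
\end{scope}
\node at (8.05,0.6) {$+\ A^{-2}$};
\begin{scope}[xshift=8.7cm]
\draw[s] (0,0.3)--(0.6,0.3)--(0.6,0.9)--(1.2,0.9);
\draw[s] (0.6,0)--(0.6,0.3)--(1.2,0.3);
\draw[s] (0,0.9)--(0.6,0.9)--(0.6,1.2);
\end{scope}
\end{tikzpicture}
\caption{Each square, with top and bottom identified, is $[0,1]\times S^1$. Its
two boundary circles are glued by complex conjugation.}
\label{four}
\end{figure}

In the first and last states, the arcs run from $(0,\pm z)$ to $(1,\mp z)$. For
$z=1$ they form one curve going twice around the circle $[0,1]/(0\sim1)$, which
must be $c$. For $z=i$ they form two disjoint curves, each going around once,
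which must be $ab$.

In the two middle states, one arc is parallel to a half of the circle
$\{0\}\times S^1$ with ends $\pm z$. The other is parallel to the opposite half of
$\{1\}\times S^1$. For $z=1$ conjugation exchanges the two halves, so the arcs form
a contractible curve. For $z=i$ it preserves each half, so they form $t$. Hence
\[
\lambda\cdot ab=(A^2+A^{-2})c+2\delta,\qquad
\lambda\cdot c=(A^2+A^{-2})\,ab+2t .
\]
Since $\lambda\cdot1=t$, these are the last two formulas of the lemma.

Finally, $\gamma_0=\mu$ is isotopic to $c$ along the $I$-fibres. By \eqref{over},
$\gamma_1$ is the positive smoothing of $\lambda\cdot c$ at the crossing
$(\frac12,i)$. Resolving the remaining crossing gives the first two states, with
coefficients $A$ and $A^{-1}$. Thus $\gamma_1=A\,ab+A^{-1}t$.
\end{proof}

Put $e_m=c-2$ for even $m$, and $e_m=ab$ for odd $m$.

\begin{lemma}\label{gamma}
For every $m\in\Z$ we have $\gamma_m=A^{-m}(Q_m-Q_{m-2})+A^me_m$.
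\end{lemma}

\begin{proof}
Lemma~\ref{states} gives the cases $m=0,1$, and it shows that
$\lambda\cdot e_m=A^2e_{m+1}+A^{-2}e_{m-1}$. Also
$\lambda\cdot Q_m=Q_{m+1}+Q_{m-1}$. Hence the right-hand side satisfies
\eqref{rec}, which determines a sequence from two consecutive terms.
\end{proof}

\section{The module $\KB(\RR)$}

We show that the only relations in $M$ are $\gamma_m=P_m$ and the triviality of
$c$. Let $J_0\subset\KB(N)$ be spanned by the elements
$a^jb^k(c^{l+1}-\delta c^l)$, with $j,k\in\{0,1\}$ and $l\ge0$.

\begin{proposition}\label{complete}
The submodule $J$ is spanned by $J_0$ and the elements $\gamma_m-P_m$, $m\in\Z$.
\end{proposition}

\begin{proof}
We know that $\gamma_m-P_m=w(\alpha_m)\in J$. A copy of $c$ in $a^jb^kc^{l+1}$ can
be moved along the $I$-fibres to a meridian of $V$, where it is a trivial framed
knot. So $J_0\subset J$.

Conversely, let $\xi$ be a tangle, and take a generic projection of $\xi\cup\mu'$
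to $K$. Drag the ends of $\xi$ along $\mu'$ until $\mu'$ is a short arc in the
interior of $B$ whose projection contains no crossing. All crossings now belong to
$\xi$. By $(K1)$ and the framing relation we may assume that there are none. The
projection of $\xi\cup\mu'$ is then a family of disjoint simple closed curves. Its
noncontractible components form one of the families \eqref{basis}, and the others
lie in disjoint disks missing that family. Therefore \emph{the projection misses a
simple closed curve $s$ isotopic to $t$ or to $c$}.

We shall use the following remark. Suppose that two annuli in $T$ have isotopic
noncontractible cores and contain $\mu'$ in their interiors. Then one is carried
to the other by an isotopy of $T$ fixed near $\mu'$. Indeed, the complementary
annuli lie in the once-punctured torus $T\setminus\mu'$, where a nonseparating
simple closed curve is determined up to isotopy by its slope. Extend this isotopy
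over a collar to $N$. Applying it to $\xi$ alone, or to $\mu''$ alone, does not
change $w(\xi)$, because $\xi$ meets $T$ only at its ends.

\smallskip
\emph{Case 1: $s$ is isotopic to $t$.} Then $\xi\cup\mu'$ lies over an annulus in
$K$. The $I$-bundle over this annulus is a product, and $\mu'$ lies in one of its
two faces $B'\subset T$. The core of $B'$ is isotopic to $\lambda$. Compress $\xi$
into a thin collar of $B'$, and use the remark to move it into $B\times I$. Drag
its ends back to $\partial B$ and resolve the crossings of its diagram in $B$.
Each state contains an arc joining the two circles of $\partial B$, so its closed
components are contractible. Hence $\xi$ is a linear combination of the
$\alpha_m$, and $w(\xi)$ is a linear combination of the $\gamma_m-P_m$.

\smallskip
\emph{Case 2: $s$ is isotopic to $c$.} The annulus over $s$ cuts $N$ into
$I$-bundles $W$ and $W'$ over two M\"obius bands, with $\mu'\subset W$. Say that
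the core of $W$ is $a$; the argument for $b$ is the same. Write $\xi=\xi_1\cup L$,
where $\xi_1\subset W$ and $L$ is a link in $W'$. The core of $W\cap T$ is isotopic
to $\mu$. By the remark, we may move $\mu''$ so that $\mu'\cup\mu''$ is a core of
$W\cap T$. Then
\[
d=(\xi_1\cup\mu'')-(\xi_1\cup\mu')
\]
is an element of $\KB(W)$ that vanishes when a 2-handle is attached along this
core. By Lemma~\ref{filling}(1), it lies in the kernel of
$\KB(W)\to\KB(\R P^2\tw I)$. By Proposition~\ref{bundle}, these two modules have
bases $\{a^jc^l\}$ and $\{1,a\}$, and the map sends $a^jc^l$ to $\delta^la^j$. So
$d$ is a linear combination of the elements $a^j(c^{l+1}-\delta c^l)$. In
$\KB(W')$, the link $L$ is a linear combination of the $b^kc^l$. It follows that
$w(\xi)=d\cup L\in J_0$.
\end{proof}

Combining this with Lemmas~\ref{P} and~\ref{gamma}, we arrive at the main theorem.

\begin{theorem}[Mroczkowski]\label{main}
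Let $Q_0=1$, $Q_1=t$ and $Q_n=tQ_{n-1}-Q_{n-2}$. Let $S\subset R[t]$ be the
$R$-submodule spanned by the polynomials
\begin{align*}
&(A^{n+1}+A^{-n-1})(Q_n-1)-2(A+A^{-1})\sum_{k=1}^{n/2}A^{n+2-4k}
&&(n=2,4,6,\dots),\\
&(A^{n+1}+A^{-n-1})(Q_n-t)-2t\sum_{k=1}^{(n-1)/2}A^{n+1-4k}
&&(n=3,5,7,\dots).
\end{align*}
Then $\KB(\RR)\cong R\oplus R\oplus R[t]/S$. The first two summands are generated
by the projective lines $a$ and $b$.
\end{theorem}

\begin{proof}
By \eqref{basis},
\[
\KB(N)/J_0=Ra\oplus Rb\oplus R\,ab\oplus R[t].
\]
By Lemma~\ref{filling}(2) and Propositions~\ref{slide} and~\ref{complete},
$\KB(\RR)$ is the quotient of this free module by the elements $\gamma_m-P_m$. In
the free module $c=\delta$, so $e_m=-(A+A^{-1})^2$ for even $m$. For $m\in\Z$ put
\[
\rho_m=(A^{m+1}+A^{-m-1})Q_m+\frac{A^{m+1}-A^{-m-1}}{A^2-A^{-2}}\,e_m .
\]
Its coefficients lie in $R$: for odd $m$ the fraction is a Laurent polynomial, and
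for even $m$ it becomes one after multiplication by $A+A^{-1}$. Lemmas~\ref{P}
and~\ref{gamma} give
\[
\gamma_m-P_m=(A^{m+2}+A^{-m})Q_m-(A^{m-2}+A^{-m})Q_{m-2}+A^me_m
=A\rho_m-A^{-1}\rho_{m-2}.
\]
Since $\rho_{-1}=\rho_0=0$, the elements $\gamma_m-P_m$ span the same submodule as
the $\rho_m$. Since $\rho_{-m-2}=-\rho_m$, it is enough to take $m\ge1$.

The relation $\rho_1=(A^2+A^{-2})t+ab$ eliminates the generator $ab$. After this
substitution the remaining relations, with $n\ge2$, are
\begin{align*}
\rho_n&=(A^{n+1}+A^{-n-1})Q_n-(A+A^{-1})(A^n+A^{n-2}+\dots+A^{-n})
&&(n\text{ even}),\\
\rho_n&=(A^{n+1}+A^{-n-1})Q_n-(A^2+A^{-2})(A^{n-1}+A^{n-5}+\dots+A^{1-n})\,t
&&(n\text{ odd}).
\end{align*}
Expand the last product in each line. The extreme powers $A^{\pm(n+1)}$ occur once
and the others twice. For even $n$ the others add up to
$2(A+A^{-1})(A^{n-2}+A^{n-6}+\dots+A^{2-n})$. For odd $n$ they add up to
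$2(A^{n-3}+A^{n-7}+\dots+A^{3-n})$. Thus the $\rho_n$ are exactly the generators
of $S$.
\end{proof}

The last two expressions for $\rho_n$ also give the structural results of
\cite{M1} mentioned in the introduction.

\begin{corollary}\label{torsion}
The module $\KB(\RR)$ has torsion, and it is not a direct sum of cyclic
$R$-modules.
\end{corollary}

\begin{proof}
We have $\rho_2=(A+A^{-1})u$ with $u\in R[t]$. As $\rho_n$ has degree $n$ in $t$,
every element of $S$ of degree $2$ is an $R$-multiple of $\rho_2$. Since $A+A^{-1}$
is not a unit, $u\notin S$. So $u$ is a nonzero torsion element.

After tensoring with $\mathbb Q(A)$, the module has the basis $a,b,1,t$. If it were
a direct sum of cyclic modules, its image in this vector space would be a free
$R$-module of rank $4$. The coordinates of all its elements would then have a
common denominator. But for even $n\ge2$ the image of $Q_n$ is
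\[
\frac{(A+A^{-1})(A^{n+1}-A^{-n-1})}{(A-A^{-1})(A^{n+1}+A^{-n-1})}\cdot1,
\]
which has a pole at $A=\exp(\pi i/(2n+2))$. No nonzero Laurent polynomial vanishes
at all these points.
\end{proof}

\end{document}
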